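\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\free}{\mathrm{free}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}

\title[Circular law with arbitrary correlations]{Circular law for bipartite non-Hermitian random matrices with arbitrary correlations}
\author{Claude}
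\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B,C$ be independent copies of a circularly symmetric complex Gaussian matrix with an arbitrary covariance structure. We study the $N\times N$ matrix $X$ whose off-diagonal blocks are $B$ and $C^*$, and whose diagonal blocks vanish or, more generally, are independent Gaussian matrices with positive semidefinite covariance maps. We prove that if $X$ is normalized and $\|\Cov(X)\|=o((\log N)^{-3})$, then the empirical eigenvalue distribution of $X$ is almost surely asymptotic to the Brown measure of its free model. When $\E XX^*=\E X^*X=I$, this is the circular law. We assume no independence, decay of correlations, lower bound on the covariance or conditional density within $B$, which may depend on only $N(\log N)^{3+\epsilon}$ random parameters. For this class of matrices, the result extends the intrinsic freeness theory of Bandeira, Boedihardjo and van Handel from singular values to eigenvalues, under the same condition on the covariance. We also prove a version for uniformly log-concave laws. The proof uses reflection positivity in place of a least singular value estimate.
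\end{abstract}

\maketitle

\section{Introduction}

For an $N\times N$ matrix $X$, write $\mu_X=\frac1N\sum_{i=1}^N\delta_{\lambda_i(X)}$ for its empirical spectral distribution (ESD). The circular law states that if the entries of $X$ are i.i.d., centered and of variance $1/N$, then $\mu_X$ tends to the uniform probability measure $\mu_c$ on the unit disk. After the works of Ginibre \cite{Gin}, Girko \cite{Gir}, Bai \cite{Bai} and others, it was proven in this generality by Tao and Vu \cite{TV}. The singular value distribution of $X-z$ is comparatively easy to find. The hard part is to show that a few very small singular values do not change the value of $\frac1N\log|\det(X-z)|$.

Much recent work asks how far the circular law survives when the matrix is structured. For band matrices it was first obtained at large polynomial bandwidth \cite{JJLO,Tik}. Han \cite{Han25} then reached arbitrarily slowly growing bandwidth for block tridiagonal matrices, and later for periodic models \cite{Han26a}. Most recently, Han and Song \cite{HS} treated every doubly stochastic variance profile whose largest entry tends to zero, under a Dini condition on the entry law. For a general profile they identified the ESD with the Brown measure of a free model, and they also allowed correlation between the entries $X_{ij}$ and $X_{ji}$. In all these arguments, anti-concentration of the determinant comes from resampling a small part of the matrix independently of the rest.

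On the Hermitian side, independence is known to be unnecessary. Bandeira, Boedihardjo and van Handel \cite{BBvH} showed that the spectrum of a normalized Hermitian matrix with jointly Gaussian entries is described by a free model as soon as the covariance matrix of its entries has norm $o((\log N)^{-3})$. This is called intrinsic freeness. Their theorem determines the singular value distribution of $X-z$ for non-Hermitian $X$, but it does not control the logarithm at zero. Resampling cannot fill this gap, since a few rows of such a matrix may determine all the others. The general theorem of Alt and Kr\"uger \cite{AK} on correlated non-Hermitian matrices assumes decay of correlations, a mean-field lower bound $\E|\langle x,Xy\rangle|^2\geq c/N$ for unit vectors $x,y$, and a least singular value bound, which is verified there through conditional densities of the entries.

This paper proves the circular law, and its Brown measure generalization, for a class of matrices in which none of these properties is available. The class is defined by a reflection symmetry between two off-diagonal blocks. Inside each of these blocks the correlations are unrestricted.

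\subsection{Models and main results}

A \emph{circular Gaussian matrix} is a random matrix $X=\sum_a g_aA_a$, where the $A_a$ are finitely many deterministic complex matrices and the $g_a$ are independent standard complex Gaussian variables. As in \cite{BBvH}, put
\[
\sigma(X)^2=\max\big(\|\E XX^*\|,\|\E X^*X\|\big),\qquad v(X)^2=\|\Cov(X)\|,
\]
where $\Cov(X)_{ij,kl}=\E X_{ij}\overline{X_{kl}}$. For independent entries $v(X)^2$ is the largest variance, so $v(X)^{-2}$ plays the role of the bandwidth. If $X$ is $N\times N$, its \emph{free model} is $X_\free=\sum_aA_a\otimes c_a$, where the $c_a$ are free standard circular elements of a tracial von Neumann algebra with trace $\tau$. Let $\tau_N=\frac1N\Tr\otimes\tau$ and
\[
U_\eta(z)=\tfrac12\tau_N\log\big(|X_\free-z|^2+\eta^2\big),\qquad U_0(z)=\lim_{\eta\downarrow0}U_\eta(z).
\]
The \emph{Brown measure} $\mu_{X_\free}$ is the probability measure with $\int\log|w-z|\,d\mu_{X_\free}(w)=U_0(z)$; see \cite[Chapter 11]{MS}.

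We call a square circular Gaussian matrix $D$ \emph{lazy} if its covariance map $M\mapsto\E DMD^*$ is positive semidefinite for the Frobenius inner product, that is,
\[
\Tr\big(M^*\,\E[DMD^*]\big)\geq0\qquad\text{for every complex matrix }M.
\]
The zero matrix is lazy, and so is a direct sum of independent Ginibre matrices. So is $\sum_{a,b}g_{ab}A_aA_b^*$ for any matrices $A_a$, since its covariance map is the product of a map with its adjoint.

\begin{definition}\label{def:model}
An $N\times N$ random matrix is a \emph{reflected matrix} if it has the form
\begin{equation}\label{eq:model}
X=\begin{bmatrix}D_1&B\\ C^*&D_2\end{bmatrix},
\end{equation}
where $B,C,D_1,D_2$ are independent and
\begin{itemize}
\item $B$ and $C$ are $N_1\times N_2$ matrices with the same law, this law has finite moments of all orders, and $e^{it}B$ has the law of $B$ for every $t\in\RR$;
\item $D_1$ and $D_2$ are lazy circular Gaussian matrices.
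\end{itemize}
Here $N=N_1+N_2$, and $N_2=0$ is allowed.
\end{definition}

In asymptotic statements we are given one matrix $X=X_N$ for each $N$ in an infinite set, all on one probability space. For deterministic measures $\nu_N$, we say that $\mu_X-\nu_N\to0$ almost surely if, with probability one, $\int f\,d\mu_X-\int f\,d\nu_N\to0$ for all $f\in C_c^\infty(\CC)$.

\begin{theorem}\label{thm:main}
Let $X$ be a reflected matrix in which $B$ is an arbitrary circular Gaussian matrix. Assume that $\sigma(X)\leq K$ for a constant $K$, and that
\begin{equation}\label{eq:v}
v(X)(\log N)^{3/2}\to0.
\end{equation}
Then $\mu_X-\mu_{X_\free}\to0$ almost surely. If moreover $\E XX^*=\E X^*X=I$, or merely
\begin{equation}\label{eq:ds}
\|\E XX^*-I\|_F^2+\|\E X^*X-I\|_F^2=o(N),
\end{equation}
then $\mu_X$ converges almost surely to the circular law $\mu_c$.
\end{theorem}

Here $\|\cdot\|_F$ is the Frobenius norm. Condition \eqref{eq:v} is the one under which \cite{BBvH} locates the spectrum of a Hermitian Gaussian matrix. The proof is quantitative. If $N\geq3$ and $v=\max(v(X),N^{-1})\leq1$, then for every $z\neq0$, with probability at least $1-N^{-10}$,
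\begin{equation}\label{eq:rate}
\Big|\frac1N\log|\det(X-z)|-U_0(z)\Big|\leq C_{z,K}\big(v^{2/5}+v^{2/3}\log N\big).
\end{equation}

The case $N_2=0$ covers all lazy matrices. In the case $D_1=D_2=0$, the matrix $X$ has the law of $(H_1+iH_2)/\sqrt2$, where $H_1,H_2$ are independent copies of the Hermitization of $B$. The nonzero eigenvalues of $X$ are then the square roots of those of the cross-covariance matrix $BC^*$. This gives the following extension of the law for a product of two matrices with independent entries \cite{OS}.

\begin{corollary}\label{cor:product}
Let $B,C$ be independent copies of an $n\times n$ circular Gaussian matrix such that $\E BB^*=\E B^*B=I$ and $v(B)(\log n)^{3/2}\to0$. Then $\mu_{BC^*}$ converges almost surely to the measure with density $(2\pi|z|)^{-1}$ on the unit disk.
\end{corollary}

The Gaussian law of $B$ is needed only to identify the limit. We call a random matrix \emph{$v$-regular} if its law has a density $e^{-V}$ on some real affine space of matrices, where $V$ is real-valued and $V(A)-\|A\|_F^2/(2v^2)$ is convex. A Gaussian matrix $X$ is $v$-regular for every positive $v\geq v(X)$. A matrix made of independent $v$-regular blocks is $v$-regular.

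\begin{theorem}\label{thm:logconcave}
Let $X$ be a $v$-regular reflected matrix, where $v(\log N)^{3/2}\to0$. Suppose that the expected normalized $*$-moments of $X$ converge to those of an element $x$ of a tracial von Neumann algebra. Then $\mu_X$ converges almost surely to the Brown measure of $x$.
\end{theorem}

\begin{remark}(Examples)
Theorem \ref{thm:main} applies to the following choices.
\begin{enumerate}
\item Let $B$ be the standard Gaussian on \emph{any} complex linear space of $n\times n$ matrices of dimension $m\gg n(\log n)^3$, rescaled so that $\sigma(B)=1$. Then $v(B)^2\leq n/m$. Thus $B$ may satisfy an arbitrary system of almost $n^2$ linear constraints.
\item Let $B=m^{-1/2}\sum_{a=1}^mg_aW_a$, where the $W_a$ are any $m\gg n(\log n)^3$ trace-orthogonal unitary matrices, for instance distinct Pauli strings. Corollary \ref{cor:product} applies.
\item Let $B$ be an antisymmetric Gaussian matrix of odd size, and $D_1=D_2=0$. Then $\det X=0$ identically, so the restriction $z\neq0$ in \eqref{eq:rate} is necessary.
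\item With complex Gaussian entries, the block tridiagonal matrix of \cite{Han25} takes the form \eqref{eq:model} once the odd blocks are listed before the even ones. Theorem \ref{thm:main} allows the chain to be replaced by any bipartite graph, and all the entries leading from odd sites to even sites to be correlated with each other, at any distance. The entries in the opposite direction form an independent adjoint copy.
\end{enumerate}
\end{remark}

\begin{remark}(The block structure)
We do not treat every covariance on the whole matrix. In particular, the circular law for $H_1+iH_2$, with $H_1,H_2$ independent copies of a general intrinsically free Hermitian Gaussian matrix, is not proven here. The structure \eqref{eq:model} enters only through one inequality between second moments, Theorem \ref{thm:minors}. The probabilistic part of the proof, Theorem \ref{thm:typical}, holds for every real or complex Gaussian matrix, with any mean.
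\end{remark}

\begin{remark}(The law of the entries)
Phase invariance excludes real matrices, and log-concavity excludes discrete ones. For independent entries, \eqref{eq:v} asks for a bandwidth $\gg(\log N)^3$, whereas \cite{Han25,Han26a,HS} need only a diverging bandwidth and allow much more general entry laws. What is new here is the dependence among the entries.
\end{remark}

Other dependent models have been treated by exploiting different kinds of structure. Adamczak and Chafa\"\i{} \cite{AC} proved the circular law for isotropic unconditional log-concave matrices. Brown measure convergence for a fixed polynomial in independent mean-field matrices was established in \cite{Han26b,CKMYZ,Han26c}. To our knowledge, no earlier result identifies the ESD of a non-Hermitian matrix with a block of unrestricted covariance structure.

\subsection{A brief outline of the proof}

For an $N\times N$ matrix $A$ and $\eta\geq0$, let
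\[
F_\eta(A)=\tfrac12\log\det(A^*A+\eta^2),\qquad\text{so that }F_0(A)=\log|\det A|.
\]
For fixed $\eta>0$, the value of $F_\eta(X-z)$ is given by \cite{BBvH}. The task is to show that $F_0(X-z)$ is not much smaller. As in the work of Han and Song \cite{HS}, we pass through the second moment of the determinant and the Paley--Zygmund inequality. In \cite{HS} the second moment is a permanent, which is estimated by Gurvits' inequality, and the log determinant concentrates by row resampling. Neither fact holds in our setting, and we replace both.

The first step is algebraic. We show that every minor of $X-z$ obtained by deleting $j$ rows and $j$ columns has $L^2$ norm at most $|z|^{-j}$ times that of $\det(X-z)$. Summing over minors gives
\[
\E\det\big(|X-z|^2+\eta^2\big)\leq(1+\eta/|z|)^{2N}\,\E|\det(X-z)|^2.
\]
This is an averaged Wegner estimate with no dependence on the covariance. It is proven by reflection positivity in an exterior algebra, a method from lattice field theory \cite{OSe,FILS,SS}. Our reflection exchanges each row with the column of the same index. The use of a positive semidefinite covariance map goes back to the proof by Marcus and Newman \cite{MN} of the van der Waerden inequality for positive semidefinite matrices.

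The second step is geometric. The first step shows that the determinant has the correct size on a set of probability $e^{-o(N)}$. By concentration, a typical matrix is close to this set. On the complex line joining it to a nearby good matrix, the determinant is a polynomial in one variable, bounded above through $F_\eta$. Cartan's estimate then gives good matrices on this line at polynomially small distance from the typical one. Such a small displacement nearly preserves the law of the matrix, so most matrices are good. Reducing estimates for polynomials to line segments is a classical idea \cite{BG,NSV}. The gain here is that the loss depends on the variation of $F_\eta$, which is $o(N)$, rather than on the degree $N$.

\medskip
\noindent\textbf{Logical dependence of the proof.}
Section \ref{sec:main} derives the main results from three inputs. Theorem \ref{thm:minors} is the estimate on minors and is proven in Section \ref{sec:rp}. Theorem \ref{thm:typical} passes from the second moment to the typical value and is proven, independently, in Section \ref{sec:typical}. Together they give Corollary \ref{cor:herm}, which suffices for Theorem \ref{thm:logconcave}. The third input, Proposition \ref{prop:free}, identifies the limit in the Gaussian case. It is deduced in Section \ref{sec:free} from \cite{BBvH} and Corollary \ref{cor:herm}.

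\section{Proof of the main theorems: structure of the argument}\label{sec:main}

We write $A_{R,S}$ for the submatrix of $A$ with rows in $R$ and columns in $S$. Complements are taken in $[N]$, and the empty determinant is $1$. Constants may change from line to line and depend only on their subscripts.

\subsection{Concentration of the regularized determinant}
We have $F_\eta(A)=\sum_i\frac12\log(s_i(A)^2+\eta^2)$, where the $s_i(A)$ are the singular values. Each summand is $(2\eta)^{-1}$-Lipschitz in $s_i(A)$. The Hoffman--Wielandt inequality therefore gives, for all complex $N\times N$ matrices $A,A'$ and $\eta>0$,
\begin{equation}\label{eq:lip}
F_0(A)\leq F_\eta(A),\qquad |F_\eta(A)-F_\eta(A')|\leq\frac{\sqrt N}{2\eta}\|A-A'\|_F.
\end{equation}
We also use the standard concentration inequality for uniformly log-concave measures.

\begin{fact}[\cite{BL}; {\cite[Section 5.1]{Led}}]\label{fact:conc}
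If $M$ is $v$-regular and $u$ is a real function that is $L$-Lipschitz for $\|\cdot\|_F$, then
\[
\E e^{\lambda(u(M)-\E u(M))}\leq e^{\lambda^2v^2L^2/2},\qquad\lambda\in\RR.
\]
In particular, each of the events $\{\pm(u(M)-\E u(M))\geq t\}$, $t\geq0$, has probability at most $e^{-t^2/(2v^2L^2)}$.
\end{fact}

\subsection{The two main estimates}

\begin{theorem}\label{thm:minors}
Let $X$ be a reflected matrix and $z\neq0$. For all $I,J\subset[N]$ with $|I|=|J|=j$,
\begin{equation}\label{eq:minors}
\E|\det(X-z)_{I^c,J^c}|^2\leq|z|^{-2j}\,\E|\det(X-z)|^2.
\end{equation}
Consequently, for every $\eta>0$,
\begin{equation}\label{eq:wegner}
\E e^{2F_\eta(X-z)}\leq(1+\eta/|z|)^{2N}\,\E|\det(X-z)|^2.
\end{equation}
\end{theorem}

The next theorem assumes no block structure.

\begin{theorem}\label{thm:typical}
Let $M$ be a $v$-regular $N\times N$ random matrix, $N\geq3$. Let $\eta>0$ and $\kappa\geq0$ satisfy
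\[
\tfrac12\log\E|\det M|^2\geq\E F_\eta(M)-\kappa,
\]
and put $\Delta=\kappa+Nv^2\eta^{-2}+\log N$. Then, with probability at least $1-N^{-10}$,
\[
-C_0\Delta\log(N\Delta)\leq\log|\det M|-\E F_\eta(M)\leq6\Delta,
\]
where $C_0$ is an absolute constant.
\end{theorem}

\subsection{Removal of the regularization}
For $\eta>0$ let
\[
\Phi_\eta(z)=\frac1N\E F_\eta(X-z).
\]

\begin{corollary}\label{cor:herm}
Let $X$ be a $v$-regular reflected matrix and $z\neq0$.
\begin{enumerate}
\item For $0<\eta'\leq\eta$ we have $0\leq\Phi_\eta(z)-\Phi_{\eta'}(z)\leq\eta/|z|+(v/\eta')^2$.
\item Suppose that $N\geq3$ and $N^{-1}\leq v\leq1$. With probability at least $1-N^{-10}$, for all $\eta\geq v^{2/3}$,
\[
\Big|\frac1N\log|\det(X-z)|-\Phi_\eta(z)\Big|\leq\frac{\eta}{|z|}+C_zv^{2/3}\log N.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Jensen's inequality and \eqref{eq:wegner} give, for every $\eta>0$,
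\begin{equation}\label{eq:annealed}
N\Phi_\eta(z)\leq\frac{N\eta}{|z|}+\tfrac12\log\E|\det(X-z)|^2.
\end{equation}
By \eqref{eq:lip} and Fact \ref{fact:conc},
\[
\E|\det(X-z)|^2\leq\E e^{2F_{\eta'}(X-z)}\leq\exp\Big(2N\Phi_{\eta'}(z)+\frac{Nv^2}{2\eta'^2}\Big).
\]
Since $\Phi_\eta$ increases with $\eta$, this proves (1).

For (2), let $\eta_0=v^{2/3}$. By \eqref{eq:annealed}, Theorem \ref{thm:typical} applies to $M=X-z$ with $\eta=\eta_0$ and $\kappa=N\eta_0/|z|$. As $Nv^{2/3}\geq N^{1/3}\geq\frac13\log N$, we have $\Delta\leq C_zNv^{2/3}$ and $\log(N\Delta)\leq C_z\log N$. Hence
\[
\Big|\frac1N\log|\det(X-z)|-\Phi_{\eta_0}(z)\Big|\leq C_zv^{2/3}\log N
\]
with probability at least $1-N^{-10}$. Now use (1) with $\eta'=\eta_0$.
\end{proof}

For Gaussian matrices, $\Phi_\eta$ is computed by the free model. Let $c$ be a standard circular element, and define $U^c_\eta$ as $U_\eta$ with $c$ in place of $X_\free$.

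\begin{proposition}\label{prop:free}
Let $X$ be a reflected matrix in which $B$ is circular Gaussian, and suppose that $\sigma(X)\leq K$. For $z\neq0$ and $\eta>0$:
\begin{enumerate}
\item $|\Phi_\eta(z)-U_\eta(z)|\leq C_Kv(X)^2\eta^{-4}$;
\item $0\leq U_\eta(z)-U_0(z)\leq\eta/|z|$;
\item if \eqref{eq:ds} holds, then $U_\eta(z)\to U_\eta^c(z)$ as $N\to\infty$.
\end{enumerate}
\end{proposition}

\subsection{From log determinants to eigenvalues}
The following lemma is a form of the usual replacement principle; compare \cite[Theorem 2.1]{TV}.

\begin{lemma}\label{lem:potential}
Let $X$ be $1$-regular with $\E\|X\|_F^2=O(N)$, and let $\nu_N$ be deterministic probability measures supported in a fixed disk. Suppose that for every $z\neq0$, almost surely,
\[
u_N(z):=\frac1N\log|\det(X-z)|-\int\log|w-z|\,d\nu_N(w)\to0.
\]
Then $\mu_X-\nu_N\to0$ almost surely.
\end{lemma}

\begin{proof}
By Fubini's theorem, almost surely $u_N\to0$ almost everywhere. By Fact \ref{fact:conc} and the Borel--Cantelli lemma, almost surely $\sum_i|\lambda_i(X)|^2\leq\|X\|_F^2=O(N)$. Since
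\[
\int_{|z|\leq r}\log^2|\lambda-z|\,d^2z\leq C_r(1+|\lambda|^2),
\]
the sequence $u_N$ is almost surely bounded in $L^2$ on every disk. It therefore tends to zero in $L^1_{\mathrm{loc}}$. Its distributional Laplacian is $2\pi(\mu_X-\nu_N)$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v=\max(v(X),N^{-1})$, which is at most $1$ for large $N$. Apply Corollary \ref{cor:herm}(2) and Proposition \ref{prop:free}(1), (2) with $\eta=v^{2/5}$. This gives \eqref{eq:rate}. By \eqref{eq:v}, the right side of \eqref{eq:rate} tends to zero, and the failure probabilities are summable. The measure $\mu_{X_\free}$ is supported in the disk of radius $\|X_\free\|\leq2K$ \cite[Lemma 2.5]{BBvH}. Lemma \ref{lem:potential} proves the first assertion.

Assume \eqref{eq:ds}. By Proposition \ref{prop:free}(2), (3), for every $z\neq0$ and $\eta>0$,
\[
\limsup_{N\to\infty}|U_0(z)-U_\eta^c(z)|\leq\eta/|z|.
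\]
Letting $\eta\downarrow0$ gives $U_0(z)\to U_0^c(z)$. The Brown measure of $c$ is $\mu_c$ \cite{HL}, so Lemma \ref{lem:potential} applies with $\nu_N=\mu_c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:product}]
Take $D_1=D_2=0$ in \eqref{eq:model}. Then $v(X)=v(B)$ and $\E XX^*=\E X^*X=I$, so $\mu_X\to\mu_c$ almost surely. Since $\det(X-z)=\det(z^2-BC^*)$, the measure $\mu_{BC^*}$ is the image of $\mu_X$ under $z\mapsto z^2$. The image of $\mu_c$ has the stated density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:logconcave}]
Increasing $v$ if necessary, we may assume that $v\geq N^{-1}$. Define $U^x_\eta$ as $U_\eta$ with $x$ in place of $X_\free$. The moments of the mean spectral distribution of $|X-z|^2$ converge to those of the bounded operator $|x-z|^2$. Hence $\Phi_\eta(z)\to U_\eta^x(z)$ for each $\eta>0$. By Corollary \ref{cor:herm}(2), for each $z\neq0$, almost surely,
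\[
\limsup_{N\to\infty}\Big|\frac1N\log|\det(X-z)|-U_\eta^x(z)\Big|\leq\frac\eta{|z|}\qquad\text{for all }\eta>0.
\]
Let $\eta\downarrow0$ and apply Lemma \ref{lem:potential}. The bound $\E\|X\|_F^2=O(N)$ follows from the convergence of $*$-moments.
\end{proof}

\section{Second moments of minors via reflection positivity}\label{sec:rp}

In this section we prove Theorem \ref{thm:minors}. Let $\Lambda_1=\{1,\dots,N_1\}$ and $\Lambda_2=[N]\setminus\Lambda_1$ be the index sets of the two blocks. We index the rows of $B,C$ by $\Lambda_1$ and their columns by $\Lambda_2$.

\subsection{Comparison with principal minors}
For $P,P'\subset[N]$ let
\[
\gamma(P,P')=\E\big[\det X_{P,P}\,\overline{\det X_{P',P'}}\big].
\]
By Definition \ref{def:model}, $e^{it}X$ has the law of $X$ for all real $t$. Therefore
\begin{equation}\label{eq:phase}
\gamma(P,P')=0\qquad\text{unless }|P|=|P'|.
\end{equation}
To a row set $R$ and a column set $S$ we attach the two sets
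\begin{equation}\label{eq:PQ}
P=(R\cap\Lambda_1)\cup(S\cap\Lambda_2),\qquad Q=(S\cap\Lambda_1)\cup(R\cap\Lambda_2).
\end{equation}
Note that $|P|+|Q|=|R|+|S|$.

\begin{proposition}\label{prop:rp}
We have $\gamma(P,P')\geq0$ for all $P,P'\subset[N]$. Moreover, let $|R|=|S|$ and $|R'|=|S'|$, and let $(P,Q)$ and $(P',Q')$ be attached to $(R,S)$ and $(R',S')$ by \eqref{eq:PQ}. Then
\begin{equation}\label{eq:rp}
\Big|\E\big[\det X_{R,S}\,\overline{\det X_{R',S'}}\big]\Big|^2\leq\gamma(P,P')\,\gamma(Q,Q').
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: a generating function for the minors.}
Let $\mathcal G$ be the complex exterior algebra on the $4N$ anticommuting generators $x_i,x_i',y_i,y_i'$, $i\in[N]$. Elements of even degree are central, and all exponentials below are finite sums. Let $\mathcal G_+$ be the subalgebra generated by the $x_i,x_i'$. Let $\theta:\mathcal G_+\to\mathcal G$ be the antilinear map determined by
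\[
\theta(1)=1,\qquad\theta(\varphi\psi)=\theta(\varphi)\theta(\psi),\qquad\theta(x_i)=y_i,\qquad\theta(x_i')=-y_i'.
\]
Define row and column generators by
\[
(\rho_i,\chi_i)=\begin{cases}(x_i,y_i),&i\in\Lambda_1,\\(y_i,-x_i),&i\in\Lambda_2,\end{cases}
\]
and define $(\rho_i',\chi_i')$ in the same way from $x_i',y_i'$. For every $i$ we have $\rho_i\chi_i=x_iy_i$ and $\rho_i'\chi_i'=x_i'y_i'$. Put
\[
q=\sum_{i,j}\big(X_{ij}\,\rho_i\chi_j+\overline{X_{ij}}\,\rho_i'\chi_j'\big),\qquad Z=\E e^{q}\in\mathcal G.
\]
For $R=\{i_1<\dots<i_k\}$ and $S=\{j_1<\dots<j_k\}$, let $e_{R,S}=\prod_{t=1}^k\rho_{i_t}\chi_{j_t}$, and let $e'_{R,S}$ be its primed version. Expanding the exponential gives
\begin{equation}\label{eq:Z1}
Z=\sum_{|R|=|S|}\ \sum_{|R'|=|S'|}\E\big[\det X_{R,S}\,\overline{\det X_{R',S'}}\big]\,e_{R,S}\,e'_{R',S'}.
\end{equation}

\textbf{Step 2: the off-diagonal blocks.}
The element $q$ is a sum of four independent even elements, one for each block of $X$. So $Z$ is a product of four expectations. The part of $q$ that comes from $B$ is
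\[
\beta(B)=-\sum_{i\in\Lambda_1,\,j\in\Lambda_2}\big(B_{ij}\,x_ix_j+\overline{B_{ij}}\,x_i'x_j'\big)\in\mathcal G_+.
\]
For $i\in\Lambda_1$ and $j\in\Lambda_2$ we have $X_{ji}=\overline{C_{ij}}$ and $\rho_j\chi_i=-y_iy_j$. The part that comes from $C^*$ is therefore
\[
-\sum_{i\in\Lambda_1,\,j\in\Lambda_2}\big(\overline{C_{ij}}\,y_iy_j+C_{ij}\,y_i'y_j'\big)=\theta(\beta(C)).
\]
Since $B$ and $C$ have the same law, these two blocks contribute the factor $\alpha\,\theta(\alpha)$, where $\alpha=\E e^{\beta(B)}$ is an even element of $\mathcal G_+$.

\textbf{Step 3: the diagonal blocks.}
If $g$ is a standard complex Gaussian variable and $u,u'$ are even nilpotent elements, then $\E e^{gu+\bar gu'}=e^{uu'}$. Hence the block $D=D_1$ contributes the exponential of
\[
\sum_{i,j,k,l}\E\big[D_{ij}\overline{D_{kl}}\big]\,x_iy_jx_k'y_l'
=\sum_{i,j,k,l}\mathcal K_{(i,k),(j,l)}\;x_ix_k'\,\theta(x_jx_l'),
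\]
where $\mathcal K_{(i,k),(j,l)}=\E[D_{ij}\overline{D_{kl}}]$. Here the sign from exchanging $y_j$ and $x_k'$ cancels the sign in $\theta(x_jx_l')=-y_jy_l'$. Now $\mathcal K$ is the matrix of the map $M\mapsto\E DMD^*$, so it is positive semidefinite. Write $\mathcal K=\sum_au_au_a^*$ and $\omega_a=\sum_{i,k}u_a(i,k)\,x_ix_k'$. The last display becomes $\sum_a\omega_a\theta(\omega_a)$.

For $i,j\in\Lambda_2$ we have $\rho_i\chi_j=x_jy_i$. The same computation then applies to $D_2$, with its matrix $\mathcal K$ replaced by the transpose, which is again positive semidefinite. We collect the elements $\omega_a$ of both blocks in one finite family.

\textbf{Step 4: a Gram representation.}
By Steps 2 and 3,
\[
Z=\alpha\,\theta(\alpha)\exp\Big(\sum_a\omega_a\theta(\omega_a)\Big)=\sum_{\mathbf n}\varphi_{\mathbf n}\,\theta(\varphi_{\mathbf n}),\qquad
\varphi_{\mathbf n}=\alpha\prod_a\frac{\omega_a^{n_a}}{\sqrt{n_a!}}\in\mathcal G_+,
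\]
where $\mathbf n=(n_a)$ runs over multi-indices and only finitely many terms are nonzero. Let $b_{P,P'}=\prod_{i\in P}x_i\prod_{i\in P'}x_i'$, with both products in increasing order. Let $f(P,P')$ be the vector whose $\mathbf n$-th coordinate is the coefficient of $b_{P,P'}$ in $\varphi_{\mathbf n}$. Then
\begin{equation}\label{eq:Z2}
Z=\sum_{P,P',Q,Q'}\big\langle f(P,P'),f(Q,Q')\big\rangle\;b_{P,P'}\,\theta(b_{Q,Q'}),
\end{equation}
with the inner product linear in its first argument. The elements $b_{P,P'}\theta(b_{Q,Q'})$ form a basis of $\mathcal G$, and by \eqref{eq:PQ} we have $e_{R,S}\,e'_{R',S'}=\pm b_{P,P'}\theta(b_{Q,Q'})$. Comparing \eqref{eq:Z1} with \eqref{eq:Z2}, we obtain
\begin{equation}\label{eq:gram}
\E\big[\det X_{R,S}\,\overline{\det X_{R',S'}}\big]=\pm\big\langle f(P,P'),f(Q,Q')\big\rangle.
\end{equation}

We need the sign only for principal minors, where $R=S=P=Q$ and $R'=S'=P'=Q'$. If $|P|\neq|P'|$, both sides vanish by \eqref{eq:phase}. If $|P|=|P'|=k$, then
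\[
b_{P,P'}\,\theta(b_{P,P'})=(-1)^k(-1)^{2k(2k-1)/2}\prod_{i\in P}x_iy_i\prod_{i\in P'}x_i'y_i'=e_{P,P}\,e'_{P',P'}.
\]
The first sign comes from $\theta$, and the second from interleaving two strings of $2k$ generators. Thus $\gamma(P,P')=\|f(P,P')\|^2$ in all cases. The Cauchy--Schwarz inequality in \eqref{eq:gram} gives \eqref{eq:rp}.
\end{proof}

\subsection{Adding the shift}

\begin{proof}[Proof of Theorem \ref{thm:minors}]
Let $w(P,P')=|z|^{2N-|P|-|P'|}\gamma(P,P')$, which is nonnegative. From the expansion $\det(X-z)=\sum_P(-z)^{N-|P|}\det X_{P,P}$ and \eqref{eq:phase},
\begin{equation}\label{eq:sumw}
\E|\det(X-z)|^2=\sum_{P,P'}w(P,P').
\end{equation}
A general minor expands in the same way, according to the set $L$ of diagonal positions at which the term $-z$ is chosen:
\[
\det(X-z)_{I^c,J^c}=\sum_{L\subset(I\cup J)^c}\pm z^{|L|}\det X_{(I\cup L)^c,(J\cup L)^c}.
\]
The sets attached by \eqref{eq:PQ} to $R=(I\cup L)^c$ and $S=(J\cup L)^c$ are
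\[
P_L=\big(L\cup(I\cap\Lambda_1)\cup(J\cap\Lambda_2)\big)^c,\qquad
Q_L=\big(L\cup(J\cap\Lambda_1)\cup(I\cap\Lambda_2)\big)^c.
\]
Since $L$ is disjoint from $I\cup J$, the maps $L\mapsto P_L$ and $L\mapsto Q_L$ are injective. Also $|P_L|+|Q_L|=2(N-j-|L|)$, that is,
\[
|L|=-j+\tfrac12(N-|P_L|)+\tfrac12(N-|Q_L|).
\]
By \eqref{eq:rp}, the Cauchy--Schwarz inequality and injectivity,
\[
\E|\det(X-z)_{I^c,J^c}|^2\leq|z|^{-2j}\sum_{L,L'}w(P_L,P_{L'})^{1/2}\,w(Q_L,Q_{L'})^{1/2}\leq|z|^{-2j}\sum_{P,P'}w(P,P').
\]
Together with \eqref{eq:sumw}, this is \eqref{eq:minors}.

For any $N\times N$ matrix $A$, the Cauchy--Binet formula gives
\[
\det(A^*A+\eta^2)=\sum_{j=0}^N\eta^{2j}\sum_{|I|=|J|=j}|\det A_{I^c,J^c}|^2.
\]
Take $A=X-z$ and apply \eqref{eq:minors}. Since $\sum_j\binom Nj^2t^{2j}\leq(1+t)^{2N}$ for $t\geq0$, we obtain \eqref{eq:wegner}.
\end{proof}

\section{From the second moment to the log determinant}\label{sec:typical}

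In this section we prove Theorem \ref{thm:typical}. Let $\nu$ be the law of $M$. It has a density $e^{-V}$ on a real affine space $\mathcal E$ of dimension $m\leq2N^2$. We may assume that $m\geq1$, as the theorem is immediate for a deterministic matrix. The function $V$ is strongly convex, so it attains its minimum $V_0$ at some point $A_0\in\mathcal E$.

\subsection{Two auxiliary estimates}
We use Cartan's lower bound for analytic functions in the following form.

\begin{fact}[{\cite[Lecture 11, Theorem 4]{Lev}}]\label{fact:cartan}
There is an absolute constant $C_1$ with the following property. Let $p$ be an entire function such that $p(0)\neq0$ and $|p(w)|\leq e^{a}|p(0)|$ for $|w|\leq6$. Then for $0<\delta<\frac12$, the set of $w\in[-1,1]$ with $|p(w)|<\delta^{C_1a}|p(0)|$ has Lebesgue measure at most $\delta$.
\end{fact}

The next lemma says that moving each point slightly towards its nearest point in a finite set loses very little mass.

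\begin{lemma}\label{lem:contract}
Let $T>0$.
\begin{enumerate}
\item We have $\nu\{V>V_0+T\}\leq2^me^{-T/2}$.
\item Let $\mathcal H$ be a finite nonempty subset of $\{V\leq V_0+T\}$. For $A\in\mathcal E$, let $\pi(A)$ be the point of $\mathcal H$ nearest to $A$ in $\|\cdot\|_F$, with ties broken by a fixed order. For $0\leq s<1$, let $\Psi_s(A)=(1-s)A+s\pi(A)$. Then for every Borel set $\mathcal A\subset\mathcal E$,
\[
\nu(\mathcal A)\geq\big(1-s(m+T)\big)\,\nu\big(\Psi_s^{-1}(\mathcal A)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity, $V(\frac{A+A_0}2)\leq\frac12(V(A)+V_0)$. Hence
\[
\int e^{(V-V_0)/2}\,d\nu=\int e^{-(V(A)+V_0)/2}\,dA\leq\int e^{-V((A+A_0)/2)}\,dA=2^m,
\]
and Markov's inequality gives (1).

For (2), consider the open Voronoi cells of $\mathcal H$. They are disjoint and convex, each contains its center, and they cover $\mathcal E$ up to a null set. On each cell, $\Psi_s$ is the homothety of ratio $1-s$ about the center, so it maps the cell into itself. Thus $\Psi_s$ is injective on the union of the cells, with Jacobian $(1-s)^m$. By convexity,
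\[
V(\Psi_s(A))\leq(1-s)V(A)+s(V_0+T)\leq V(A)+sT.
\]
A change of variables gives $\nu(\mathcal A)\geq(1-s)^me^{-sT}\nu(\Psi_s^{-1}(\mathcal A))$, which implies the claim.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
For every complex $N\times N$ matrix $A$, whether or not it lies in $\mathcal E$, let
\[
h(A)=\log|\det A|-\E F_\eta(M),\qquad f(A)=F_\eta(A)-\E F_\eta(M).
\]
By \eqref{eq:lip} and the definition of $\Delta$, we have $h\leq f$, and $f$ is $\sqrt\Delta/(2v)$-Lipschitz. Note that $\Delta\geq\log N\geq1$. Fact \ref{fact:conc} gives
\begin{equation}\label{eq:upper}
\E e^{4f(M)}\leq e^{8\Delta},\qquad\nu\{f>6\Delta\}\leq e^{-18\Delta}\leq N^{-15}.
\end{equation}
The second inequality proves the upper bound in the theorem.

\textbf{Step 1: a set of good matrices.}
By assumption $\E e^{2h(M)}\geq e^{-2\Delta}$, and by \eqref{eq:upper} $\E e^{4h(M)}\leq e^{8\Delta}$. The Paley--Zygmund inequality yields
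\[
\nu\{h\geq-2\Delta\}\geq\PP\big(e^{2h(M)}\geq\tfrac12\E e^{2h(M)}\big)\geq\tfrac14e^{-12\Delta}\geq e^{-14\Delta}.
\]
Let $T=2m+30\Delta$ and
\[
\mathcal H_\infty=\{A\in\mathcal E:\ h(A)\geq-2\Delta,\ V(A)\leq V_0+T\}.
\]
By Lemma \ref{lem:contract}(1), $\nu(\mathcal H_\infty)\geq e^{-14\Delta}-e^{-15\Delta}\geq e^{-15\Delta}$.

\textbf{Step 2: most matrices are close to a good one.}
Let $u(A)$ be the Frobenius distance from $A$ to $\mathcal H_\infty$. It is $1$-Lipschitz. By Fact \ref{fact:conc},
\[
e^{-15\Delta}\leq\PP(u(M)=0)\leq e^{-(\E u(M))^2/(2v^2)},
\]
so $\E u(M)\leq v\sqrt{30\Delta}$. As $2\sqrt{30}<11$, a second use of Fact \ref{fact:conc} gives
\[
\nu\{u\geq11v\sqrt\Delta\}\leq e^{-15\Delta}\leq N^{-15}.
\]
Let $\mathcal H$ be a sufficiently long initial segment of a dense sequence in $\mathcal H_\infty$, and define $\pi$ and $\Psi_s$ as in Lemma \ref{lem:contract}. By monotone convergence and \eqref{eq:upper}, the set
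\[
\Omega=\{A\in\mathcal E:\ f(A)\leq6\Delta,\ \|A-\pi(A)\|_F<11v\sqrt\Delta\}
\]
satisfies $\nu(\Omega)\geq1-3N^{-15}$.

\textbf{Step 3: the determinant on a complex line.}
Fix $A\in\Omega$. For $w\in\CC$ let
\[
A_w=\pi(A)+w(A-\pi(A)),\qquad p(w)=e^{-\E F_\eta(M)}\det A_w.
\]
Then $p$ is a polynomial, $\log|p(w)|=h(A_w)$, and $\log|p(0)|\geq-2\Delta$. For $|w|\leq6$ we have $\|A_w-A\|_F\leq77v\sqrt\Delta$, and so
\[
\log|p(w)|\leq f(A_w)\leq f(A)+\tfrac{77}2\Delta\leq45\Delta.
\]
Put $s_0=N^{-15}/(m+T)$ and $\delta=N^{-15}s_0$. Since $m\leq2N^2$, the quantity $\log(1/\delta)$ is at most an absolute constant times $\log(N\Delta)$. Apply Fact \ref{fact:cartan} with $a=47\Delta$, and note that $A_{1-s}=\Psi_s(A)$. For a suitable absolute constant $C_0$, we find that $\Psi_s(A)$ belongs to
\[
\mathcal A=\{A'\in\mathcal E:\ h(A')\geq-C_0\Delta\log(N\Delta)\}
\]
for all $s\in[0,s_0]$ outside a set of measure at most $N^{-15}s_0$.

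\textbf{Step 4: conclusion.}
By Step 3 and Fubini's theorem, there is a deterministic $s\in[0,s_0]$ such that
\[
\nu\big(\Psi_s^{-1}(\mathcal A)\big)\geq(1-N^{-15})\,\nu(\Omega).
\]
Lemma \ref{lem:contract}(2) now gives
\[
\nu(\mathcal A)\geq(1-N^{-15})^2(1-3N^{-15})\geq1-5N^{-15}.
\]
With \eqref{eq:upper}, the total failure probability is at most $6N^{-15}\leq N^{-10}$.
\end{proof}

\section{Comparison with the free model}\label{sec:free}

It remains to prove Proposition \ref{prop:free}. We use the following result.

\begin{theorem}[{\cite[Theorem 2.8]{BBvH}}]\label{thm:bbvh}
Let $H=H_0+\sum_i\xi_iH_i$, where the $H_i$ are deterministic Hermitian matrices and the $\xi_i$ are independent standard real Gaussian variables. Let $H_\free=H_0\otimes1+\sum_iH_i\otimes s_i$, where $(s_i)$ is a free semicircular family. Then for $\operatorname{Im}w>0$,
\[
\big\|\E(w-H)^{-1}-(\mathrm{id}\otimes\tau)(w-H_\free)^{-1}\big\|\leq C_2\,\frac{\|\sum_{i\geq1}H_i^2\|\,\|\Cov(H)\|}{(\operatorname{Im}w)^5},
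\]
with an absolute constant $C_2$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:free}]
The conjugate of a standard complex Gaussian variable is again standard. So $X$ is itself a circular Gaussian matrix $\sum_ag_aA_a$, with each $A_a$ supported in one of the four blocks.

(1) Apply Theorem \ref{thm:bbvh} to
\[
H=\begin{bmatrix}0&X-z\\(X-z)^*&0\end{bmatrix},
\]
splitting each $g_a$ into its real and imaginary parts. Then $H_\free$ is the Hermitization of $X_\free-z$. We have $\|\sum_{i\geq1}H_i^2\|=\sigma(X)^2$, and $\|\Cov(H)\|=v(X)^2$ because $\E X_{ij}X_{kl}=0$. Moreover,
\[
\partial_\eta\Phi_\eta(z)=-\frac1{2N}\operatorname{Im}\E\Tr(i\eta-H)^{-1},
\]
and the same identity holds for $U_\eta$ and $H_\free$. Hence $|\partial_\eta(\Phi_\eta-U_\eta)|\leq C_2K^2v(X)^2\eta^{-5}$. Both $\Phi_\eta(z)-\log\eta$ and $U_\eta(z)-\log\eta$ tend to zero as $\eta\to\infty$. Integrating from $\eta$ to infinity proves (1).

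(2) Keep $N$ fixed, and let $X^{(d)}=\sum_aA_a\otimes G_a$, where the $G_a$ are independent $d\times d$ complex Ginibre matrices with entries of variance $1/d$. We check that $X^{(d)}$ is a reflected matrix. Its four blocks are independent. Its lower left block has the law of the adjoint of its upper right block, because $G_a^*$ has the law of $G_a$. The covariance map of its $i$-th diagonal block is the tensor product of the covariance map of $D_i$ with the orthogonal projection $M\mapsto\frac1d(\Tr M)I_d$, so it is positive semidefinite.

We have $v(X^{(d)})=v(X)/\sqrt d$. Let $\Phi^{(d)}_\eta$ be the function $\Phi_\eta$ of the matrix $X^{(d)}$. By Corollary \ref{cor:herm}(1),
\[
0\leq\Phi_\eta^{(d)}(z)-\Phi_{\eta'}^{(d)}(z)\leq\frac\eta{|z|}+\frac{v(X)^2}{d\,\eta'^2},\qquad0<\eta'\leq\eta.
\]
By Voiculescu's theorem \cite{Voi}, the expected normalized $*$-moments of $X^{(d)}$ converge to those of $X_\free$ as $d\to\infty$. Thus $\Phi_\eta^{(d)}(z)\to U_\eta(z)$ for every $\eta>0$. Letting first $d\to\infty$ and then $\eta'\downarrow0$ proves (2).

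(3) Let $\mathcal S(M)=\sum_aA_aMA_a^*$ and $\mathcal S^*(M)=\sum_aA_a^*MA_a$. These maps are completely positive, so they have norm at most $K^2$ for the operator norm. They also have norm at most $K^2$ for the Frobenius norm, since
\[
|\Tr(M'^*\mathcal S(M))|\leq\Big(\sum_a\|A_a^*M'\|_F^2\Big)^{1/2}\Big(\sum_a\|MA_a^*\|_F^2\Big)^{1/2}\leq K^2\|M'\|_F\|M\|_F.
\]
By the free Wick formula, a $*$-moment of $X_\free$ is a sum over the noncrossing pairings that match each letter $X_\free$ with a letter $X_\free^*$. Each pairing contributes the normalized trace of a matrix obtained from $I$ by a bounded number of products and applications of $\mathcal S$ and $\mathcal S^*$.

By \eqref{eq:ds}, both $\mathcal S(I)$ and $\mathcal S^*(I)$ are within $o(\sqrt N)$ of $I$ in Frobenius norm. By induction on the number of operations, each of the matrices above is bounded in operator norm and is within $o(\sqrt N)$ of $I$ in Frobenius norm. Every pairing therefore contributes $1+o(1)$, which means that $X_\free$ converges to $c$ in $*$-moments. Since $\|X_\free\|\leq2K$, it follows that $U_\eta(z)\to U_\eta^c(z)$.
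\end{proof}

\end{document}
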